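\documentclass[prl,bibnotes,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Berry's Phase and Lossless Bloch Oscillations in a Shaken Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The geometric phase of an atom in a tilted and shaken optical
lattice is studied with all bands included. This phase belongs to
a closed cycle, but Zener tunneling normally keeps the cycle from
closing. It is proven that shaking can close it exactly. For any
lattice depth, any sufficiently slow drive and any finite set of
quasimomenta, one very weak additional pulse per period gives
states that return with no loss at all. Their phase is calculated
without expanding in the shaking amplitude. It is also proven that
a pure sinusoid can close the cycle in a shallow lattice which,
when not shaken, loses almost all atoms in one period.
\end{abstract}
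\maketitle

\section{Introduction}

Ultracold atoms in optical lattices are a standard setting for
Bloch oscillations \cite{dahan} and for resonantly driven
Wannier-Stark ladders \cite{ivanov}. An atom that crosses the
Brillouin zone acquires a Berry's phase \cite{berry}, known as
Zak's phase \cite{zak}, and this phase has been measured
\cite{atala}. A displacement of the lattice gives a further
geometric term \cite{sundaram}. Yuce \cite{yuce} studied the
tilted and shaken lattice in the adiabatic approximation. He found
that Zak's phase is supplemented by $m\oint v_Lv_A\,dt$, where
$v_L$ is the lattice velocity and $v_A$ is the band velocity of
the atom. For a tight-binding band, this term is linear in the
shaking amplitude.

The adiabatic cycle does not really close, since atoms tunnel to
higher bands and fall out of the lattice. Higher adiabatic orders
correct the phase \cite{kovachy} and make the leakage
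exponentially small \cite{nenciu}, but they do not remove it. The
Floquet states are therefore treated as resonances of finite width
\cite{gluck}. Two recent numerical studies show that driving can
reduce the width. Alibabaei {\it et al.} \cite{alibabaei} found
sharp anti-resonances of the tunneling loss, which limits large
momentum transfer in atom interferometers. Diermann and Holthaus
\cite{diermann} predicted longer lifetimes under a strong resonant
force. Floquet bound states in the continuum are known in
tight-binding chains with defects or edges \cite{longhi,zhu}. To
our knowledge, it has not been shown that the width can be exactly
zero in the optical lattice itself, which has infinitely many
bands.

In this paper we prove that it can. Theorem 1 covers every depth
and every slow drive. It replaces the adiabatic cycle of
\cite{yuce} by an exact solution and gives its phase. Theorem 2
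covers the purely sinusoidal drive of \cite{yuce} far from the
adiabatic regime.

Several ingredients come from earlier work. Cancelling a decay by
interference is the idea of \cite{fw}, and a second drive was used
to reduce heating in \cite{viebahn}. Our pulse is found by the
moment method of control theory \cite{bl,bd}, with the
quasimomentum lifting degeneracies as in \cite{bd}. The theorems
of \cite{bl,bd} need a power-law lower bound on the couplings,
which is false for a cosine lattice. We overcome this by
controlling only a slowly growing number of bands, above which the
atom is almost freely accelerated (compare \cite{asch}). Theorem 2
rests on St\"uckelberg interference \cite{shevchenko,zenesini}.

The next section recalls the geometric phase of a cyclic state.
The last section constructs such states and calculates their
phase.

\section{Berry's Phases}

We use units with $\hbar=2m=1$ and lattice constant $a=2\pi$. Let
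$H=p^2+V(z,t)+f(t)z$, where $V$ is periodic in $z$, and $V$ and
$f$ have period $T$ in time. A Bloch wave
\begin{equation}
\Psi=e^{ik(t)z}\psi(z,t),\qquad k(t)=k_0-\int_0^tf\,dt',
\end{equation}
solves the Schr\"odinger equation if $i\dot\psi=H_k\psi$, where
$H_k=(p+k)^2+V$. Here $\psi$ is periodic in $z$ and normalized,
and scalar products are averages over one cell. The path in the
Brillouin zone is closed when $\nu=k(T)-k(0)$ is an integer. We
assume this throughout, with $\nu\neq0$.

We call $\Psi$ a {\it cyclic state} if
$\Psi(z,T)=e^{i\Phi}\Psi(z,0)$ exactly. Such a state returns after
every period, so its width is zero. Multiply $\psi$ by a time
dependent phase to get $\tilde\psi$ with
$\tilde\psi(z,T)=e^{-i\nu z}\tilde\psi(z,0)$. Following Aharonov
and Anandan \cite{aa}, the geometric phase is
\begin{equation}\label{aa}
\gamma=i\int_0^T\langle\tilde\psi|\partial_t\tilde\psi\rangle\,dt
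=\Phi+\int_0^T\langle H_k\rangle\,dt .
\end{equation}
Modulo $2\pi$, it does not depend on the choice of $\tilde\psi$.

This definition involves no approximation, but it needs a cyclic
state. A smooth lattice at rest with constant force $f=1/T$ has
none. Indeed, $k(t)$ then crosses the zone once, so
$\int_0^Te^{-i\Phi t/T}\Psi\,dt$ would be a nonzero square
integrable eigenfunction of $H$. However, the spectrum is purely
absolutely continuous whenever $V$, $V'$ and $V''$ are bounded
\cite{bentosela}.

\section{Formalism}

The Hamiltonian of \cite{yuce}, with depth $V_0=2v\neq0$, is
\begin{equation}\label{ham}
H=p^2+2v\cos\{z-z_0(t)-\eta(t)\}+f(t)z .
\end{equation}
We have split the $T$-periodic lattice position into a given drive
$z_0$ and a correction $\eta$. Put $x=z-z_0$,
$\kappa=k-\dot z_0/2$ and
$\psi=e^{-i\int(k^2-\kappa^2)dt}u(x,t)$. Then
\begin{equation}
i\dot u=h_\eta u,\qquad h_\eta=(p+\kappa)^2+2v\cos(x-\eta).
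\end{equation}
Let $U_\eta(t,t')$ be the propagator and $S=e^{ix}$. Cyclic states
are the normalizable solutions of
\begin{equation}\label{floq}
{\cal F}_\eta u=\lambda u,\qquad {\cal F}_\eta=S^\nu U_\eta(T,0).
\end{equation}
For such a state, rephase $u$ so that
$\tilde u(T)=S^{-\nu}\tilde u(0)$ and insert
$\tilde\psi=e^{-ikz_0}\tilde u(z-z_0,t)$ in (\ref{aa}). This gives
the exact formula
\begin{equation}\label{exact}
\gamma=\arg\lambda+\int_0^T\left[\langle h_\eta\rangle+z_0\dot k
+\dot z_0\langle p+k\rangle\right]dt .
\end{equation}

We write $h(\kappa)$ for $h_\eta$ at $\eta=0$, and $u(l)$ for the
coefficient of the plane wave $|l\rangle=e^{ilx}$. The matrix $h$
is tridiagonal, with diagonal $d_l=(l+\kappa)^2$ and off-diagonal
$v$. For real $\kappa$ its eigenvalues are simple, because the
Wronskian of two square summable solutions vanishes. Each band
$E(\kappa)$ thus has a real, normalized, analytic eigenvector
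$w(\kappa)$. It obeys
$w(\kappa+1)=e^{i\gamma_{Zak}}S^{-1}w(\kappa)$, with
$\gamma_{Zak}=0$ or $\pi$.

We call the drive {\it slow} if $k-k_0$ and $\dot z_0$ are smooth
functions of $s=t/T$, and they and each of their $s$-derivatives
are bounded on $[0,1]$ independently of $T$. The amplitude of
$z_0$ may then be as large as $O(T)$. We call it {\it analytic} if
both functions also extend analytically, with uniform bounds, to a
fixed complex neighborhood of $[0,1]$.

\medskip\noindent{\bf Theorem 1.} {\it Fix $v\ne0$, $\nu\neq0$ and
a slow drive. Choose $M$ initial quasimomenta, distinct modulo
$1$, and a band for each. For all sufficiently large $T$ there is
one smooth $T$-periodic $\eta$ for which (\ref{ham}) has a cyclic
state at each of these quasimomenta. Each state stays within
$O(1/T)$ of its band $E$, and
\begin{align}\label{phase}
\gamma={}&\nu\gamma_{Zak}+\int_0^Tz_0\dot k\,dt\nonumber\\
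&+\frac12\int_0^T\dot z_0\left[E'(\kappa)+\dot z_0\right]dt+O(1/T).
\end{align}
In each period, $\eta$ is a single pulse whose duration is bounded
independently of $T$. The pulse and each of its derivatives are
$O(T^{-n})$ for every $n$. For an analytic drive they are
$O(e^{-cT})$, with $c>0$.}\medskip

Let us prove this. A reflection allows us to take $\nu>0$. We put
$\epsilon=1/T$ and denote constants independent of $T$ by $C$. Let
$N$ be the largest integer with $N^{3N}\le T$, so that
\begin{equation}\label{N}
N^N=T^{1/3+o(1)},\qquad C^N=T^{o(1)} .
\end{equation}
It will turn out that Bragg reflection is negligible above
momentum $N$, while a pulse can still reach the momenta below it.

Besides the usual norm we use $\|u\|_X=\|3^{|p|}u\|$ and
\begin{equation}
\|u\|_*^2=\sum_l\rho_l^2|u(l)|^2,\qquad \rho_l=2^{\max(|l|-N,0)} .
\end{equation}
The kinetic energy is diagonal and the potential is bounded in all
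three norms. The Dyson series therefore bounds the evolution over
a time $t$ by $e^{C|t|}$ in each of them. Also,
$\rho_j/\rho_l\le2^{|j-l|}$. Hence a matrix with zero diagonal and
entries at most $(C/N)^{|j-l|}$ is $O(1/N)$ in the norm
$\|\cdot\|_*$. We use this fact repeatedly.

{\it (i) Dressed plane waves.} Restrict $h(\kappa)$ to an interval
$I$ of integers containing $j$. The interval may be infinite and
$\kappa$ may be complex. Suppose that $|d_l-d_j|\ge8|v|$ for all
other $l\in I$. The potential has norm at most $2|v|$, so exactly
one eigenvalue $e_j$ lies within $2|v|$ of $d_j$. For $l\neq j$,
its eigenvector satisfies
\[
|\phi_j(l)|\le\frac{4|v|}{3|d_l-d_j|}
\left(|\phi_j(l-1)|+|\phi_j(l+1)|\right).
\]
Thus $|\phi_j|$ has no nonzero local maximum except at $j$, and it
decreases away from $j$. With the normalization $\phi_j(j)=1$, the
vector is analytic in $\kappa$ and
\begin{equation}\label{prod}
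|\phi_j(l)|\le\prod_{l'}\frac{3|v|}{|d_{l'}-d_j|} .
\end{equation}
The product runs from $j$ (excluded) to $l$ (included).

{\it (ii) The time of the pulse.} We need a time at which all
transition frequencies are different. Suppose that
\[
E_\alpha(\kappa)-E_\beta(\kappa)
=E_{\alpha'}(\kappa+c)-E_{\beta'}(\kappa+c)
\]
for all real $\kappa$, with bands $\alpha\neq\beta$ and real $c$.
We claim that $c$ is an integer and
$(\alpha,\beta)=(\alpha',\beta')$.

For complex $\kappa$ the spectrum still lies within $2|v|$ of the
$d_l$. Locally in $\kappa$, it is therefore split into finite
groups by arbitrarily large circles. So the eigenvalues can be
continued along any path, apart from isolated algebraic branch
points, which we bypass \cite{kato}. Continue the identity to
${\rm Im}\,\kappa>4|v|$. There step (i) applies to every $j$, and
all eigenvalues have the form
$e_j=(j+\kappa)^2+O(1/{\rm Im}\,\kappa)$. We get
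\begin{align*}
&(j_1-j_2)(j_1+j_2+2\kappa)\\
&\qquad=(j_3-j_4)(j_3+j_4+2\kappa+2c)+o(1)
\end{align*}
with $j_1\neq j_2$. Letting ${\rm Im}\,\kappa\to\infty$ gives
$j_1-j_3=j_2-j_4=c$. Since $e_j(\kappa+c)=e_{j+c}(\kappa)$,
continuing back proves the claim.

The values $q,q',\dots$ of $\kappa$ for the $M$ atoms differ by
constants. By the claim and analyticity, all but countably many
values of the first one have two properties. No sum $q+q'$,
including $2q$, is an integer. Moreover, the transition
frequencies out of the $M$ chosen states, together with their
negatives, are all distinct. Fix such a value. Since $\nu\neq0$,
it is reached modulo $1$ at some time, which we take as $t=0$.
After relabeling the plane waves, each atom has a fixed
$\kappa(0)=q$, and $|\kappa(t)|\le A$ on $[0,T]$ with fixed $A$.
We suppress the label of the atom.

Let $E_j,u_j$ be the eigenvalues and real normalized eigenvectors
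of $h(q)$, ordered like the $d_j$. Then $|E_j-d_j|\le2|v|$. Let
$u_b=w(q)$ be the chosen state and $\omega_j=E_j-E_b$. The numbers
$|j+q|$ of all the atoms are uniformly separated, so the spacing
of their squares grows without bound. Hence the numbers
$\pm\omega_j$, $j\ne b$, of all the atoms are uniformly separated
too. For large $|j|$ we have $|d_l-d_j|\ge|j|/C$ for $l\ne j$, and
(\ref{prod}) gives
\begin{equation}\label{uj}
|u_j(l)|\le(C/|j|)^{|l-j|},\qquad u_j(j)=1+O(1/|j|).
\end{equation}

{\it (iii) Fast atoms.} Let $Q$ project on $|l|>N$. We show that
there is a diagonal unitary matrix ${\cal D}$ with
\begin{equation}\label{fast}
\|U_0(t,t')\|_*\le C,\qquad
\|Q[U_0(T,0)-{\cal D}]\|_*\le C/N
\end{equation}
for $0\le t'\le t\le T$.

Fix an integer $B\ge2A+2$. For $j>N$ use step (i) with
$I=\{l\ge B-j\}$, and for $j<-N$ use the mirror image. In the
complex disk $|\kappa|\le A+1/2$ we have, for $j>N$ and $l\neq j$,
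\[
|d_l-d_j|\ge|l-j|(l+j-B+1)\ge N .
\]
By (\ref{prod}) and Cauchy's estimate, $\phi_j(l)$ and
$\partial_\kappa\phi_j(l)$ are at most $(C/N)^{|l-j|}$ along the
real path, and $\partial_\kappa\phi_j(j)=0$. At the end of $I$,
\[
|\phi_j(B-j)|\le\frac{(3|v|)^{2j-B}}{[(2j-B)!]^2}\le T^{-4/3+o(1)} .
\]
For a solution $u(t)$ with $\eta=0$, put
$a_j=\langle\phi_j(\kappa(t))|u\rangle$, $|j|>N$. For $j>N$,
\[
i\dot a_j-e_ja_j=v\phi_j(B-j)u(B-j-1)
+i\dot\kappa\langle\partial_\kappa\phi_j|u\rangle ,
\]
and similarly for $j<-N$. As a sequence in $j$, the right side has
$\|\cdot\|_*$ norm at most $(C\epsilon/N)\|u\|_*$. We also have
$\|a-Qu\|_*\le(C/N)\|u\|_*$, and so
$\|u\|_*\le2(\|u\|+\|a\|_*)$. The $e_j$ are real and $\|u\|$ is
conserved. Gronwall's inequality now gives the first bound in
(\ref{fast}). Integrating once more gives the second, with
${\cal D}_{jj}=\exp(-i\int_0^Te_jdt)$ for $|j|>N$.

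{\it (iv) The couplings.} A small displacement $\eta$ acts through
$c_j=\langle u_j|\sin x|u_b\rangle$. We have $c_b=0$, since $u_b$
has real coefficients. We show that $c_j\neq0$ for every $j\ne b$,
and that
\begin{equation}\label{cj}
|c_j|\ge C^{-|j|}|j|^{-11|j|/5}\qquad\mbox{for large }|j| .
\end{equation}
Related integrals of Mathieu functions are listed in \cite{dlmf}.

Let $\psi_j=e^{iqx}u_j$, $V=2v\cos x$ and $\Sigma=E_j+E_b$. Define
the periodic functions $Y=\bar\psi_j\psi_b$ and
$W=\bar\psi_j'\psi_b-\bar\psi_j\psi_b'$. The two stationary
equations give
\begin{align}\label{YW}
Y'''&=2V'Y+2(2V-\Sigma)Y'+\omega_jW,\nonumber\\
W'&=-\omega_jY .
\end{align}
Eliminating $W$, we find for the Fourier coefficients
\begin{align}\label{rec}
&2vm\left[(2m+1)Y_{m+1}+(2m-1)Y_{m-1}\right]\nonumber\\
&\qquad=-(m^4-2\Sigma m^2+\omega_j^2)Y_m .
\end{align}
This recurrence is invariant under $m\to-m$. It is therefore also
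obeyed by $Y^-_m=Y_m-Y_{-m}$, for which $Y^-_0=0$ and
$Y^-_1=-2ic_j$.

Since $V'(0)=0$, equation (\ref{YW}) expresses $W(0)$ through
$Y'(0)=i\sum_{m\ge1}mY^-_m$ and
$Y'''(0)=-i\sum_{m\ge1}m^3Y^-_m$. Using
$Y'-W=2\bar\psi_j\psi_b'$ and $1+|\Sigma|\le C|\omega_j|$, we
obtain
\begin{equation}\label{low}
|\psi_j(0)\psi_b'(0)|\le C\sum_{m\ge1}m^3|Y^-_m| .
\end{equation}
The left side is not zero. Otherwise $\psi_j$ would be odd or
$\psi_b$ even, and $2q$ would be an integer. If $c_j$ vanished,
(\ref{rec}) would make every $Y^-_m$ vanish. Hence $c_j\ne0$.

For large $|j|$, the left side of (\ref{low}) is bounded below by
(\ref{uj}). The same estimate and $\|u_b\|_X<\infty$, which is
shown in step (v), give $|Y^-_m|\le C2^{|j|-m}$. The terms with
$m>m_1=\lceil11|j|/10\rceil$ thus contribute $o(1)$. For
$1\le m<m_1$, equation (\ref{rec}) gives
\[
|Y^-_{m+1}|\le Cj^4m^{-2}\max(|Y^-_m|,|Y^-_{m-1}|).
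\]
So the remaining terms add up to at most
\[
|c_j|\,\frac{C^{m_1}j^{4m_1}}{[(m_1-1)!]^2}
\le|c_j|\,C^{|j|}|j|^{11|j|/5},
\]
which proves (\ref{cj}).

{\it (v) An almost cyclic state.} This step is the usual adiabatic
iteration \cite{berry87,nenciu}. The operator $h(\kappa)$ has
compact resolvent on the space with norm $\|\cdot\|_X$, and each
eigenvalue there is an ordinary eigenvalue. By contour
integration, $w$ and $R=(h-E)^{-1}(1-|w\rangle\langle w|)$ are
therefore bounded in this norm and analytic near the real $\kappa$
axis.

The vector $e^{-i\int(E+\delta E)dt}(w+y)$, with $y\perp w$,
solves $i\dot u=hu$ if
$\delta E=i\epsilon\langle\partial_sw|y\rangle$ and
\begin{equation}\label{iter}
y=i\epsilon R\left[\partial_sw+\partial_sy
+\langle\partial_sw|y\rangle y\right].
\end{equation}
Iterate (\ref{iter}) from $y_0=0$. By induction,
$y_{n+1}-y_n=O(\epsilon^{n+1})$ in $\|\cdot\|_X$, with all
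$s$-derivatives. The error that $y_n$ leaves in the Schr\"odinger
equation is $(h-E)(y_n-y_{n+1})$, which is of the same order. Each
$y_n$ transforms like $w$ under $s\to s+1$. Put
$\varphi=u_b+y_n(0)$. Duhamel's formula and (\ref{fast}) give
\begin{equation}\label{quasi}
\lambda_0^{-1}{\cal F}_0\varphi=\varphi+r_0,\qquad
\|r_0\|_*=O(\epsilon^n).
\end{equation}
By unitarity we may take $|\lambda_0|=1$. Since
$\delta E=O(\epsilon^2)$,
\begin{equation}\label{lam}
\arg\lambda_0=\nu\gamma_{Zak}-\int_0^TE\,dt+O(\epsilon).
\end{equation}
For an analytic drive, work in a strip about the real $s$ axis and
narrow it by $C_1\epsilon$ at each iteration. For large $C_1$,
Cauchy's estimate shows that the differences, and the bounds on
the errors, are halved at each step. A number of steps
proportional to $T$ then gives $\|r_0\|_*=O(e^{-cT})$.

{\it (vi) Closing the cycle.} Let $\eta$ be supported in
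$(-\tau,0)$ modulo $T$, with $\tau$ fixed below. Then
${\cal F}_\eta=G_\eta{\cal F}_0$, where
$G_\eta=U_\eta(0,-\tau)U_0(-\tau,0)$. By the Dyson series,
$G_\eta$ has uniformly bounded first and second derivatives with
respect to $\eta$ in the supremum norm. Its linear part is
\[
{\cal K}_\eta=-2iv\int_{-\tau}^0\eta(t)\,U_0(0,t)\sin x\;U_0(t,0)\,dt .
\]
During the pulse,
$\|[h(\kappa)-h(q)]u\|_*\le C\epsilon\|u\|_X$. We may therefore
freeze $\kappa$ by Duhamel's formula. In $\|\cdot\|_*$ this gives
\begin{equation}\label{kick}
{\cal K}_\eta\varphi=-2iv\sum_{j\neq b}c_j\hat\eta(\omega_j)u_j
+O(\epsilon\|\eta\|_\infty),
\end{equation}
where $\hat\eta(\omega)=\int_{-\tau}^0\eta\,e^{i\omega t}dt$.

Put ${\cal G}=\lambda_0^{-1}{\cal F}_0$, $u=\varphi+\chi$ and
$\lambda=\lambda_0(1+\mu)$. Equation (\ref{floq}) becomes
${\cal L}+{\cal N}=-r_0$, with
\begin{align*}
{\cal L}&=({\cal G}-1)\chi+{\cal K}_\eta\varphi-\mu\varphi,\\
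{\cal N}&=(G_\eta-1-{\cal K}_\eta)\varphi
+(G_\eta-1)(r_0+{\cal G}\chi)-\mu\chi .
\end{align*}
There are $M$ such equations, with a common $\eta$. We first solve
${\cal L}=r$ for arbitrary right sides $r$.

The high momenta are handled by $\chi$. By (\ref{fast}), the rows
$|l-\nu|>N$ of $({\cal G}-1)\chi=r$ are, up to an operator of norm
$O(1/N)$,
\[
\theta_l\chi(l-\nu)-\chi(l)=r(l),\qquad|\theta_l|=1 .
\]
Solve these recursions inward from $\pm\infty$, and set the
undetermined entries of $\chi$ to zero. On the two sides,
$|\chi(l)|\le\sum_{m\ge0}|r(l\pm m\nu)|$. The weights grow
geometrically, so $\|\chi\|_*\le C\|r\|_*$. Hence
$r-({\cal G}-1)\chi=r'+O(\|r\|_*/N)$, where $r'$ is supported in
$|l|\le N+\nu$ and $\|r'\|_*\le C\|r\|_*$.

The remainder $r'$ is handled by $\mu$ and $\eta$. Expand it as
$\sum_jr'_ju_j$. By (\ref{uj}), the terms with $|j|>N+\nu$ add up
to $O(\|r\|_*/N)$. We take $\mu=-r'_b$ and require, for all $M$
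atoms and $j\neq b$,
\begin{equation}\label{mom}
\hat\eta(\omega_j)=
\begin{cases}ir'_j/(2vc_j),&|j|\le N+\nu,\\ 0,&|j|>N+\nu.\end{cases}
\end{equation}

Ingham's theorem \cite{ingham} states that exponentials whose real
frequencies are at least $\Omega$ apart form a Riesz sequence on
any interval longer than $2\pi/\Omega$. Any square summable data
are then the moments of an $L^2$ function that depends linearly
and boundedly on them. By step (ii), this applies to the
$\pm\omega_j$ on $(1-\tau,0)$, for a fixed $\tau$. We prescribe
conjugate data at $-\omega_j$ and take the real part of the
solution.

To make the pulse smooth, convolve it with $N^3\zeta(N^3t)$, where
$\zeta$ is a smooth bump of unit mass in $(-1,0)$. This multiplies
the nonzero moments by $1+O(1/N)$, and we divide the data by these
factors beforehand. By (\ref{N}) and (\ref{cj}), the $1/|c_j|$ in
(\ref{mom}) are at most $T^{11/15+o(1)}$. Thus $\eta$ and each of
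its derivatives are $O(T^{3/4}\|r\|_*)$ in the supremum norm.

The error in (\ref{kick}) is now $O(T^{-1/4}\|r\|_*)$, and
$\mu(\varphi-u_b)=O(\epsilon\|r\|_*)$. So we have a real-linear
map $r\mapsto(\chi,\mu,\eta)$ for which
${\cal L}=r+O(\|r\|_*/N)$. A Neumann series turns it into an exact
right inverse ${\cal R}$ of ${\cal L}$, with the same bounds.

It remains to solve $r=-r_0-{\cal N}({\cal R}r)$. On the ball
$\|r\|_*\le2\|r_0\|_*$, the last term vanishes at $r=0$ and has
Lipschitz constant $O(T^{3/2}\|r_0\|_*)$. This tends to zero for
$n\ge2$, so the contraction principle gives a solution. Then
$\varphi+\chi\ne0$ solves (\ref{floq}) exactly for every atom. The
quantities $\chi$, $\mu$, $\eta$ and the derivatives of $\eta$ are
$O(T^{3/4}\|r_0\|_*)$. Letting $n$ grow slowly with $T$, or using
the analytic bound on $r_0$, gives the stated size of the pulse.

{\it (vii) The phase.} Take $n\ge4$. By (\ref{fast}), the exact
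state differs from that of step (v) by $O(\epsilon^3)$ in
$\|\cdot\|_*$ during the whole period. Note also that
$\|p^2u\|\le CN^2\|u\|_*$. Since $y_n=O(\epsilon)$ is orthogonal
to $w$, we have $\langle h_\eta\rangle=E+O(\epsilon^2)$. Since
$y_1$ is imaginary while $w$ and the matrix $p$ are real, we have
$\langle p+\kappa\rangle=E'/2+O(\epsilon^2)$. Inserting these and
(\ref{lam}) in (\ref{exact}) gives (\ref{phase}). This completes
the proof.

\medskip
Let us apply the result to the example of \cite{yuce}. The force
is constant, $f=1/T$, and $z_0=L\sin\omega t$ with
$\omega=2\pi/T$. Then $\kappa a=k_0a-\omega t-K\cos\omega t$,
where $K=\pi\omega L$. For a band $E=\sum_nA_n\cos n\kappa a$, the
time average of $E$ is
$\sum_nA_nJ_n(nK)\cos[n(k_0a-\pi/2)]$, as in the single band
quasienergy \cite{zak93}. The term with $E'$ in (\ref{phase}) is
$-TK\partial_K$ of this average. In ordinary units
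$K=ma\omega L/\hbar$, and we obtain
$\gamma=\gamma_{Zak}+\gamma_{osc}+O(1/T)$ with
\begin{align}\label{bessel}
\gamma_{osc}={}&\frac{\pi m\omega L^2}{\hbar}
-\frac{2\pi maL}{\hbar^2}\sum_{n\ge1}nA_nJ_n'(nK)\nonumber\\
&\qquad\qquad\times\cos[n(k_0a-\pi/2)] .
\end{align}
This holds at any depth, uniformly for bounded $K$. At fixed $L$
and $\omega\to0$, with $A_1=-2\delta$, it tends to
$2\pi m\delta aL\sin(k_0a)/\hbar^2$. That is the result of
\cite{yuce}, except that the band velocity is taken there with the
opposite sign. For $K$ of order one, the phase is nonlinear in the
amplitude and depends on the frequency.

The same drive can also close the cycle with no added pulse, and
when tunneling is strong.

\medskip\noindent{\bf Theorem 2.} {\it Let $f=1/T$,
$z_0=L\sin(2\pi t/T)$, $\eta=0$ and $v=g/\sqrt T$. For each
sufficiently small $g>0$ and all sufficiently large $T$, there are
$L$ and $k_0$ for which (\ref{ham}) has a cyclic state. They
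satisfy $K=K_g+O(1/T)$ and $k_0a=-\pi/2+O(1/T)$, where
\begin{equation}\label{Kg}
K_g=1+\frac{\pi g^2}{2\ln2}+O(g^4).
\end{equation}}

To prove this, reflect $x$ and shift the time by $T/4$. Then
$\nu=1$ and, on the period $|s|\le1/2$,
\[
\kappa=\tfrac12+D(s),\qquad D=\xi+s-\frac{K}{2\pi}\sin2\pi s ,
\]
where $\xi=-k_0-1/4$. For $\xi=0$ and $K$ slightly above $1$, the
atom crosses the zone edge three times, at $s=0$ and $s=\pm s_1$.
The slopes are $D'(0)=1-K$ and $D'(\pm s_1)=2(K-1)+O((K-1)^2)$. We
define $K_g$ by $D'(s_1)=\pi g^2/\ln2$, which gives (\ref{Kg}).
Put $K=K_g+\epsilon\alpha$ and $\xi=\epsilon\beta$, with
$(\alpha,\beta)$ in a bounded set depending on $g$. In this proof
the norm is $\|2^{|p|}u\|$.

{\it (a) Reduction to two levels.} Let $h_1$ be $h$ with every
off-diagonal element removed except those between $|0\rangle$ and
$|{-1}\rangle$. Its propagator $U_1$ consists of phases and one
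unitary $2\times2$ block ${\cal B}$, so its norm is at most $2$.
On the removed bonds $|d_l-d_j|\ge1/2$. Put
$Z_{lj}=-1/(d_l-d_j)$ on these bonds and $Z_{lj}=0$ elsewhere.
Then
\[
h(1+vZ)-(1+vZ)h_1-iv\dot Z=O(v^2+v\epsilon).
\]
Within one period, Duhamel's formula gives
$\|U_0-U_1\|\le C(v+g^2)(1+\sup\|U_0\|)$. For small $g$ and large
$T$ this implies
\begin{equation}\label{red}
{\cal F}_0=SU_1+{\cal E},\qquad\|{\cal E}\|\le Cg^2 ,
\end{equation}
with $C$ independent of $g$.

{\it (b) The three crossings.} Up to a scalar, ${\cal B}$ is
generated by $D\sigma_z+v\sigma_x$. Take windows of half-width
$\Lambda\sqrt\epsilon$ around $s=0,\pm s_1$. In the variable
$t'=\sqrt\epsilon\,t$, measured from the center of a window, the
generator converges to $D't'\sigma_z+g\sigma_x$ on
$|t'|\le\Lambda$. The limit does not depend on $(\alpha,\beta)$.
By the Landau-Zener formula \cite{zener}, the probability of
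staying in the same plane wave tends to $\exp(-\pi g^2/|D'|)$ as
$\Lambda\to\infty$. This equals $1/2$ at the outer crossings. At
the middle crossing it equals a number $P$, which tends to $1/4$
as $g\to0$.

Outside the windows, the mixing angle $\frac12\arctan(v/D)$ and
its total variation are $O(1/\Lambda)$. Up to this error, the
evolution on each remaining interval is $e^{-i\Theta\sigma_z}$,
where $\Theta=T\int{\rm sgn}(D)\sqrt{D^2+v^2}\,ds$. For the two
intervals between the crossings, differentiation in
$(\alpha,\beta)$ and dominated convergence give
\[
\Theta_{1,2}=\Theta_{1,2}\big|_{\alpha=\beta=0}+s_1\beta
\pm\frac{1-\cos2\pi s_1}{4\pi^2}\,\alpha+o(1).
\]
Up to diagonal phases, a unitary $2\times2$ matrix with staying
probability $P$ is $\sqrt P+i\sqrt{1-P}\,\sigma_x$. Multiplying
the factors, we find the amplitude for leaving the band,
\begin{equation}\label{B00}
{\cal B}_{00}\simeq e^{i\vartheta}\left[\sqrt P\cos\Theta_+
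+i\sqrt{1-P}\cos\Theta_-\right].
\end{equation}
Here $\vartheta$ is continuous in $(\alpha,\beta)$, and
$\Theta_\pm$ is the affine part of $\Theta_1\pm\Theta_2$ plus a
constant. The error is uniformly as small as we wish if first
$\Lambda$ and then $T$ are large.

The phase $\Theta_+$ depends only on $\beta$, and $\Theta_-$ only
on $\alpha$, both with fixed nonzero slopes. So there is a
rectangle of parameters, bounded independently of $T$, on which
both run over $[\pi/3,2\pi/3]$ modulo $2\pi$. On this rectangle
$|{\cal B}_{00}|\le0.6$, and therefore $|{\cal B}_{-1,0}|\ge0.8$.

{\it (c) The full problem.} Seek $u=|0\rangle+\chi$ with
$\chi(0)=0$. By (\ref{red}), the row $l=0$ and the rows
$l\neq0,1$ of ${\cal F}_0u=\lambda u$ are
\begin{align*}
&\lambda={\cal B}_{-1,0}+{\cal B}_{-1,-1}\chi(-1)+({\cal E}u)(0),\\
&\theta_l\chi(l-1)-\lambda\chi(l)=-({\cal E}u)(l),\qquad|\theta_l|=1 .
\end{align*}
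For $0.7\le|\lambda|\le1.1$, solve the second line inward from
$\pm\infty$. In our norm the two geometric series have ratios
$|\lambda|/2$ and $1/(2|\lambda|)$. The solution operator is thus
bounded and Lipschitz in $\lambda$. Inserting $\lambda$ from the
first line gives, for small $g$, a contraction on a ball
$\|\chi\|\le Cg^2$. Its fixed point is continuous in
$(\alpha,\beta)$, because the propagators are strongly continuous
in these parameters.

Only the row $l=1$ is left. It reads ${\cal A}=0$, where
\begin{align*}
{\cal A}&={\cal B}_{00}+{\cal B}_{0,-1}\chi(-1)-\lambda\chi(1)
+({\cal E}u)(1)\\
&={\cal B}_{00}+O(g^2).
\end{align*}
By (\ref{B00}), the real part of $e^{-i\vartheta}{\cal A}$ is
close to $\pm1/4$ on one pair of opposite sides of the rectangle.
The imaginary part is close to $\pm\sqrt3/4$ on the other pair. By
the Poincar\'e-Miranda theorem, two continuous functions with
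these sign changes have a common zero. There $u$ is an exact
eigenvector, and Theorem 2 is proven.

For $L=0$ the same estimates apply with a single crossing of slope
$D'=1$. An atom that starts at rest is then found at rest after
one period with probability only $\pi g^2+O(g^3)$. The sinusoid
thus turns an almost complete loss into no loss.

We note two consequences of Theorem 1. A ring with $M$ wells has
only $M$ quasimomenta, so a whole band can be made cyclic. The
corresponding filled band of noninteracting fermions then returns
exactly. On the line, two ideal condensates with different $k_0$
can be cyclic in the same lattice. Their relative phase can
accumulate for any number of periods with no tunneling loss.

In conclusion, lattice shaking can cancel Zener tunneling
completely, and Berry's phase then belongs to an exact solution of
the Schr\"odinger equation. It is given by (\ref{exact}) in
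general, and by (\ref{phase}) and (\ref{bessel}) for slow drives.
The results concern finitely many sharp quasimomenta, rather than
wave packets in an infinite lattice. Interactions and spontaneous
emission are not included, and we have not estimated how large $T$
must be. Whether the particular anti-resonances of
\cite{alibabaei} are exact zeros is not decided here.

\end{document}
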